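\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\RR{\mathbb{R}^2}
\def\Sp{\mathbb{S}^2}
\def\ii{\mathbf{i}}
\newcommand{\dive}{\mathop{\rm div}\nolimits}

\newcounter{letra}
\renewcommand{\theletra}{\Alph{letra}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[letra]{Theorem}
\newtheorem{maincorollary}[letra]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the topological characterization of the phase portraits
of plane polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which topological phase portraits occur among plane
polynomial systems. A continuous flow with finitely many singular
points and periodic orbits is shown to be topologically equivalent
to a polynomial flow if and only if each singular point, infinity
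included, has finitely many sectors. Thus there is no global
obstruction. We also characterize the polynomial portraits with
centers and period annuli, provided that no orbit spirals onto a
polycycle, and we realize all of them by Darboux integrable systems.

Consequently, an analytic vector field on the sphere with finitely
many singular points is topologically equivalent to a polynomial
one, unless perhaps it has both a period annulus and a limit
polycycle. This last case is left open.
\end{abstract}

\smallbreak \noindent{\bf 2020 Mathematics Subject Classification:}
34C05, 34C37, 37C15, 37E35.

\section{Introduction and statements of the main results}

The first question one can ask about the phase portraits of the
systems
$$
 \begin{cases} x'=P(x,y),\\ y'=Q(x,y), \end{cases}
$$
where $P$ and $Q$ are real polynomials, is which ones there are. If
the degree is fixed, the question contains Hilbert's 16th problem.
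If the degree is left free, it becomes a realization problem: given
a continuous flow on the plane, decide whether it is topologically
equivalent to a polynomial flow. This is the problem we address.

Several classes of flows are known to be realizable. Sverdlove
\cite{Sv} treated structurally stable systems. Llibre and
Rodr\'{\i}guez \cite{LR} realized every finite configuration of
limit cycles by a Darboux integrable system (see also \cite{MP}),
although without prescribing the rest of the portrait. Esp\'{\i}n
Buend\'{\i}a and Jim\'enez L\'opez \cite{EJ} classified the flows
having a globally attracting singular point and finitely many
separatrices, and showed that all of them have polynomial
representatives.

This last result rests, through \cite{JP}, on a theorem of Schecter
and Singer \cite{SS}, which is the strongest general result we know
of. It says that a $C^1$ vector field on the sphere with finitely
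many singular orbits is equivalent to a polynomial one under two
further hypotheses: no open set is filled with periodic orbits, and
its separatrix cycles satisfy an additional condition. These
hypotheses are not necessary, and the first one excludes all
centers.

A polynomial flow with finitely many singular points has the
following properties (precise definitions are given in
Section~\ref{preliminary}):
\begin{itemize}
\item[(F1)] every singular point, $\infty$ included, either is a
 center or has a finite sectorial decomposition;
\item[(F2)] only finitely many periodic orbits are isolated, and
 each of the others has a neighbourhood consisting of periodic
 orbits.
\end{itemize}
They follow from the classical local theory \cite{ALGM,DLA}, the
analyticity of return maps, and the finiteness theorem of \'Ecalle
and Ilyashenko \cite{Ec,Il}. The same is true for analytic vector
fields on the sphere. We ask whether these properties are also
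sufficient.

Our first theorem gives a complete answer when the number of
periodic orbits is finite. No condition on the separatrix cycles is
needed.

\begin{maintheorem}\label{finite}
Let $\Phi$ be a flow on $\RR$ with finitely many singular points and
finitely many periodic orbits. Then $\Phi$ is topologically
equivalent to a polynomial flow if and only if it has a finite
sectorial decomposition at each singular point and at $\infty$.
\end{maintheorem}

Centers are a difficulty of a different kind. A period annulus
imposes infinitely many conditions on a vector field, so it cannot
be restored after an approximation by adjusting finitely many
parameters. We deal with this by approximating a multivalued first
integral instead of the vector field. By a \emph{limit polycycle} we
mean an $\alpha$- or $\omega$-limit set, in $\RR\cup\{\infty\}$,
containing both regular and singular points.

\begin{maintheorem}\label{darboux}
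Let $\Phi$ be a flow on $\RR$ with finitely many singular points and
no limit polycycles. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is topologically equivalent to a polynomial flow.
\item[(ii)] $\Phi$ satisfies (F1) and (F2).
\item[(iii)] $\Phi$ is topologically equivalent to a polynomial flow
 having a first integral
 $$
 H=R+\sum_j\lambda_j\arg C_j,
 $$
 where $R$ is a real rational function, $\lambda_j\in\R$, and the
 $C_j$ are polynomials in $x,y$ with complex coefficients.
\end{itemize}
\end{maintheorem}

The function
$e^H=e^R\prod_j(C_j/\overline{C_j})^{\lambda_j/2\ii}$ is a first
integral of Darboux type, and all limit cycles of the system in
(iii) are algebraic. So, in the absence of limit polycycles, Darboux
integrability places no restriction at all on the topology of a
polynomial system. This extends \cite{LR} from configurations of
limit cycles to whole portraits, and it shows that all the global
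attractors of \cite{EJ} have integrable representatives. When limit
polycycles are present, (i) no longer implies (iii)
(Remark~\ref{sharp}).

Both theorems will be proved for flows on the sphere $\Sp$, which
also gives:

\begin{maincorollary}
Let $X$ be an analytic vector field on $\Sp$ with finitely many
singular points. If $X$ has no period annulus, or has no limit
polycycle, then it is topologically equivalent to a polynomial
vector field on $\Sp$.
\end{maincorollary}

We do not know whether (F1) and (F2) suffice for flows having both a
period annulus and a limit polycycle. Also, our proofs give no bound
on the degree.

The general scheme of the proof of Theorem~\ref{finite} comes from
\cite{SS}: one builds a smooth model, approximates it by polynomials
with prescribed jets, and restores the separatrix connections with
finitely many parameters. Two ingredients remove the extra
hypothesis. The first is a family of explicit integrable models for
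all finite sectorial decompositions (Lemma~\ref{model}). The second
is a dichotomy: either the limit polycycles of a connected group can
all be given multipliers different from one, or their union can be
made into an algebraic curve which behaves like a double limit
cycle. Theorem~\ref{darboux} uses the same local models together
with Moser's path method \cite{Mo}. The finiteness theorem
\cite{Ec,Il} is needed only for the implication
(i)$\Rightarrow$(ii) of Theorem~\ref{darboux} and for the corollary.

\section{Preliminary notions}\label{preliminary}

A local flow on $\RR$ will be replaced by a flow on
$\RR\cup\{\infty\}=\Sp$ with the same oriented orbits and with
$\infty$ as a singular point \cite[Section~2]{EJ}. From now on
$\Phi$ is a continuous flow on $\Sp$ whose set $S$ of singular
points is finite. Two flows are \emph{topologically equivalent} if a
homeomorphism maps the orbits of one onto those of the other,
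preserving directions. We use the Poincar\'e--Bendixson theory
freely. A \emph{half-transversal} at a regular point $z$ is one of
the two arcs into which $z$ divides a transversal. The letters
$r,\vartheta$ denote polar coordinates.

\subsection{On sectors and circuits}

Think of the horizontal segments of $\Pi=[-1,1]\times[0,1]$ as arcs
of orbits. A \emph{hyperbolic sector} at $p\in S$ is a homeomorphic
copy of $\Pi$ in which $p$ corresponds to $(0,0)$. A
\emph{parabolic sector} is a copy of $\Pi$ with one vertical side
collapsed to $p$. An \emph{elliptic sector} is a copy of $\Pi$ with
both vertical sides and the lower side collapsed to $p$.

We call $p$ a \emph{node} (respectively, a \emph{center}) if the
flow near $p$ is equivalent to that of $\pm(x,y)$ (respectively,
$(-y,x)$); in particular, foci are nodes. We say that $p$ has a
\emph{finite sectorial decomposition} if it is a node, or if it has
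a neighbourhood which is the union of finitely many sectors, not all
parabolic, with consecutive ones sharing a semi-orbit.

Consider this second case. A \emph{branch} at $p$ is the germ of a
semi-orbit tending to $p$; it is \emph{attracting} or
\emph{repelling} according to its time direction. The branches are
cyclically ordered. The maximal intervals of branches with the same
direction will be called \emph{fans}. There are $2k\geq2$ of them,
alternately attracting and repelling. Between two consecutive fans
there is exactly one non-parabolic sector, whose germ we call a
\emph{gap}.

A gap is hyperbolic if and only if the adjacent fans have an extreme
branch on its side. These extreme branches, and their orbits, are
the \emph{separatrices}. A fan is \emph{thin} if it consists of one
branch, which is possible only between two hyperbolic gaps. A
\emph{connection} is an orbit which is a separatrix at both ends.

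A \emph{circuit} is either a periodic orbit with a chosen side, or a
cyclic sequence of connections, each joined to the next by a
hyperbolic gap, with all these gaps on the same side. Accordingly,
we speak of \emph{left} and \emph{right} circuits. A circuit has a
return map on a half-transversal. If (F2) holds, the fixed points of
this map close to the circuit form an open and closed set. Hence
either the nearby orbits on that side are all periodic, or none is.
In the latter case the circuit is \emph{spiral}, and it is
attracting or repelling.

Under (F1) and (F2), every non-periodic semi-orbit tends to a
singular point or spirals onto a spiral circuit. The limit
polycycles are the spiral circuits containing singular points. We
write $\Gamma$ for the union of all spiral circuits.

\subsection{On transverse measures and atlases}

A \emph{transverse measure} on an open set of regular points assigns
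to each transversal a Borel measure, without atoms and positive on
subarcs, which is invariant under sliding along orbits. Where it is
finite it has local \emph{primitives}: these are first integrals,
defined up to constants, which we take increasing from the left to
the right of the orbits. The \emph{measure of a sector} is that of
$\{0\}\times(0,1)$. The \emph{width} of a fan is the measure of its
set of branches; it vanishes exactly for thin fans.

A \emph{transverse atlas} is a family of continuous local first
integrals, strictly increasing from left to right, whose domains
cover $\Sp\setminus S$, and such that any two of them are locally
related by a smooth diffeomorphism between intervals. Here and below
smooth means $C^\infty$.

\subsection{On smooth and polynomial forms}

Once an area form is fixed, vector fields can be identified with
$1$-forms; in the plane, $A\,dx+B\,dy$ corresponds to $(-B,A)$. We
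speak of the orbits of a form in this sense. A smooth form $\alpha$
with finite zero set $S$ is a \emph{\L ojasiewicz form} if
$|\alpha|\geq Cd^k$ for some $C,k>0$, where $d$ is the distance to
$S$. A zero of such a form either has a finite sectorial
decomposition or is surrounded by orbits turning around it
\cite{Du,DLA}.

A form on $\Sp\subset\R^3$ is \emph{polynomial} if it is the
restriction of a polynomial form on $\R^3$. Its orbits are then
those of a polynomial vector field tangent to $\Sp$. Projecting
stereographically from one of its zeros and clearing denominators,
we get a plane polynomial system with the same orbits. It is
therefore enough to realize $\Phi$ by a polynomial form on $\Sp$. By
the Weierstrass theorem and interpolation, smooth functions and
forms on $\Sp$ can be approximated in any $C^k$ norm by polynomial
ones with the same $k$-jets at the points of a given finite set.

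Let $\alpha$ be a \L ojasiewicz form with finitely many periodic
orbits. Take a small transversal circle around each node, and a
transversal circle close to each spiral circuit, on its side. The
open annulus between a circuit and its circle is its \emph{collar}.
The graph $K(\alpha)$ consists of the singular points, the periodic
orbits, these circles, the separatrices (cut where they meet one of
the circles), and one homoclinic orbit in each elliptic gap. Orbits
are oriented by the flow, and circles counterclockwise with respect
to their node or circuit. Vertices and edges are labelled by their
kind; for a circle, the label says whether its node or circuit is
attracting or repelling. The following result is due to Andronov,
Leontovich, Gordon and Maier \cite[Theorems~75 and 76]{ALGM} and
Fedorov \cite{Fe}; we quote it in the form given in
\cite[Section~3.2]{GI}.

\begin{theorem}\label{lmf}
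Let $\alpha,\alpha'$ be \L ojasiewicz forms on $\Sp$ with finitely
many periodic orbits. If $K(\alpha)$ and $K(\alpha')$ are isotopic
as labelled oriented graphs, then the flows of $\alpha$ and
$\alpha'$ are topologically equivalent.
\end{theorem}

\section{General results on smooth models}\label{general}

Throughout this section $\Phi$ satisfies (F1) and (F2).

\begin{lemma}\label{measure}
There is a transverse measure $\mu$ on $\Sp\setminus(S\cup\Gamma)$
with the following properties.
\begin{itemize}
\item[(i)] Short half-transversals have finite measure, unless they
 end at a spiral circuit and lie on its side. Small sectors have
 finite measure, unless they represent a gap of a spiral circuit.
 Small transversal circles around nodes, and short transversals
 ending at centers, have finite measure.
\item[(ii)] On a short half-transversal to a spiral circuit, lying
 on its side, there is a coordinate $u$, tending to $+\infty$ at the
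 circuit, such that $\mu=|du|$ and the return map is
 $u\mapsto u+\kappa$ for some $\kappa\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be a half-transversal at $z$ which is not excluded in (i).
We claim that, after being shortened, $T$ meets each orbit at most
once. Follow the orbit of $z$ forwards. Whenever it ends as a
separatrix with a hyperbolic gap on the side of $T$, continue along
the other separatrix of this gap. Different separatrices have
different successors, so either we come back to $z$ or the process
stops.

In the first case $z$ lies on a circuit which is not spiral. The
nearby orbits on that side are periodic, and so they meet $T$ once.
In the second case the last orbit tends to a node, spirals onto a
circuit, or tends to a singular point with a parabolic sector on the
side under consideration. The orbits starting in $T$ close to $z$
follow the chain, and then stay forever in a small neighbourhood of
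that point, or in a thin one-sided neighbourhood of that circuit.
Hence they do not return to $T$ near $z$. This proves the claim. If
$z\notin\Gamma$, the same argument works for a full transversal.

Cover $\Sp\setminus(S\cup\Gamma)$ by countably many flow boxes whose
transversals $T_n$ meet each orbit at most once. Put on $T_n$ a
measure $\mu_n$ without atoms, of full support and of mass $2^{-n}$.
For a Borel subset $B$ of a transversal, let
$$
\mu(B)=\sum_{n\geq1}\int_{T_n}\#(B\cap\varphi(z))\,d\mu_n(z),
$$
where $\varphi(z)$ is the orbit of $z$. This is a transverse
measure, and $\mu(B)\leq1$ whenever $B$ meets each orbit at most
once. All the sets in (i) have this property. So does a fundamental
domain of the return map of a spiral circuit, and this gives (ii).
\end{proof}

We next construct integrable local models.

\begin{lemma}\label{model}
Let a cyclic sequence of $2k\geq2$ alternately attracting and
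repelling fans be given, together with a type for each gap and a
number $w_i\geq0$ for each fan, $w_i=0$ being allowed only between
two hyperbolic gaps. Then there is a function
$$
H=f+\sum_{w_i>0}\lambda_i\arg c_i,
$$
where $f$ is a real polynomial, $\lambda_i\in\R\setminus\{0\}$, and
each $c_i$ is a complex polynomial in $x,y$ with an isolated zero of
index one at the origin, with the following property. If
$D=\prod|c_i|^2$, the polynomial form $D\,dH$ has an isolated zero
at the origin with the given fans and gaps, and the $i$-th fan has
width $w_i$ for the measure $|dH|$.
\end{lemma}

\begin{proof}
Number the fans counterclockwise, the gap $i$ lying between the fans
$i$ and $i+1$. Let $\epsilon_i=1$ if the fan $i$ is attracting and
$\epsilon_i=-1$ otherwise. Let $s_i=\epsilon_i$ if the gap $i$ is
hyperbolic and $s_i=-\epsilon_i$ if it is elliptic. Then
$s_{i-1}\neq s_i$ exactly when the two gaps adjacent to the fan $i$
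have the same type. This happens for an even number $2j$ of indices.

Put $f_0=\pm r^2\,\mathrm{Re}\,(x+\ii y)^j$. Choose the sign, and
rays $\ell_1,\dots,\ell_{2k}$ in counterclockwise order, so that
$f_0$ has sign $s_i$ between $\ell_i$ and $\ell_{i+1}$. Let
$(x_i,y_i)$ be rotated coordinates in which $\ell_i$ is the positive
$x_i$-axis, and let $J$ be the set of fans lying between two
elliptic gaps. For a large integer $N$ we define
$$
A_i=y_i^2-x_i^3,\qquad c_i=A_i-\ii y_ir^{2N},\qquad
f=f_0\prod_{i\in J}A_i,\qquad \lambda_i=\frac{\epsilon_iw_i}{2\pi}.
$$
Moving counterclockwise along a small circle, we see that:
\begin{itemize}
\item[(a)] between $\ell_i$ and $\ell_{i+1}$, outside the cusps
 $A_l\leq0$, the sign of $f$ is $s_i$;
\item[(b)] if $f$ vanishes on $\ell_i$, its sign changes there from
 $-\epsilon_i$ to $\epsilon_i$;
\item[(c)] if $i\in J$, its sign changes from $\epsilon_i$ to
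 $-\epsilon_i$ at both points where $A_i=0$.
\end{itemize}

We fix $v\in\R$ and count the zeros of $H-v$ on the circle of radius
$r$, where $r$ is small depending on $v$. Primes denote derivatives
with respect to $\vartheta$, and $a$ denotes an exponent independent
of $N$. If $w_i>0$, then $A_i$ vanishes at two points of the circle,
at angles $\pm r^{1/2}(1+o(1))$ from $\ell_i$. The arcs of angular
radius $r$ centered at them will be called the \emph{windows} of the
fan $i$.

Outside these two windows we have $|A_i|\geq Cr^{7/2}$. Hence
$\arg c_i$ differs there from a multiple of $\pi$ by $O(r^{2N-4})$,
together with its derivative. Outside all windows the zeros of $f$
are simple and lie on the rays $\ell_i$. By the \L ojasiewicz
inequality, $|f|+|f'|\geq r^a$ there, and $|f|\geq r^a$ at the
endpoints of the windows. So, on each arc between windows, $H$ is
$f$ plus a constant, up to a negligible error. If $v$ is this
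constant, then $H-v$ has one simple zero next to each zero of $f$,
with the same direction, and no others. Otherwise it has no zeros on
the arc.

Now take a window of the fan $i$, and let $t$ be the angle measured
from its center. Put $T=A_i/(y_ir^{2N})$ and $b=r^{2N-1}/2$. Then
$$
T=\frac tb(1+o(1)),\qquad T'=\frac1b(1+o(1)),\qquad
f=f_*t^m(1+o(1)),
$$
where $|f_*|\geq r^a$, $m=1$ if $i\in J$, and $m=0$ otherwise.
Moreover $f'$ is bounded, and
$$
H=\text{const}+\lambda_i\arctan T+f+O(r^{2N-4})
$$
in the $C^1$ sense. Thus $H$ makes a step of height
$\epsilon_iw_i/2$ in the window. (Likewise $\arg c_i$ increases by
$\pi$ in each of its windows, so $c_i$ has index one.)

We claim that $H'$ has sign $\epsilon_i$ at every zero of $H-v$ in
the window. If $v$ is neither the initial nor the final value of the
step, then $T$ is bounded at such a zero, and the term
$\lambda_iT'/(1+T^2)$, of order $1/b$, dominates $H'$. Suppose that
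$v$ is the final value; the other case is symmetric. At a zero we
have $T\to+\infty$ as $r\to0$, and
$$
f=\lambda_i\frac bt(1+o(1))+O(r^{2N-4}).
$$
If $m=1$ this is impossible: by (c), $f$ and $\lambda_ib/t$ have
opposite signs, while $|f|+b/t\geq(r^ab)^{1/2}$, which is much
larger than $r^{2N-4}$. If $m=0$ we get $b/t\geq Cr^a$, so that
$T'/(1+T^2)\geq Cr^{2a}/b$ dominates again. The claim is proved.

It follows that $H-v$ has at most one zero in the window, and it has
one exactly when its signs at the two endpoints differ. Every value
strictly inside the step is therefore taken once. The final value is
taken if and only if $f$ has sign $\epsilon_i$ at the second
endpoint. The initial value is taken if and only if $f$ has sign
$-\epsilon_i$ at the first endpoint.

Consider the value common to the two steps of the fan $i$. If $f$
does not vanish on $\ell_i$, it is taken in exactly one of the two
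windows. If $f$ vanishes on $\ell_i$, then by (b) it is taken in
neither window, and once next to $\ell_i$. Finally, by (a), each of
the two extreme values is taken if and only if the adjacent gap is
hyperbolic. A fan with $w_i=0$ contributes a single zero, next to
$\ell_i$. In all cases the zeros belonging to the fan $i$ are
simple, and $H'$ has sign $\epsilon_i$ at them.

If the zeros of $dH$ accumulated at the origin, they would contain
an arc on which $H$ is constant, giving a multiple zero on every
small circle. So $D\,dH$ has an isolated zero at the origin. As $r$
varies, each of the zeros found above traces a branch, which is
attracting exactly when $H'>0$. Conversely, every branch lies in a
level set of $H$. Hence the $i$-th fan has the required direction,
and $H$ maps it monotonically onto an interval of length $w_i$,
which contains an endpoint exactly when the adjacent gap is to be
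hyperbolic. This determines the types of the gaps.
\end{proof}

These functions $H$ will be called \emph{models}, as will
$H=\lambda\arg(x+\ii y)$ (a node, with $D=r^2$) and $H=\pm r^2$ (a
center, with $D=1$).

\begin{lemma}\label{chart}
Let $p\in S$, and let a transverse measure be given on a punctured
neighbourhood of $p$, for which all the sets listed in
Lemma~\ref{measure}(i), and all gaps, have finite measure. Then
there are a model $H_p$ and an orientation preserving local
equivalence $\psi_p$, from $\Phi$ near $p$ to the flow of the model,
which carries the given measure to $|dH_p|$.
\end{lemma}

\begin{proof}
For nodes and centers this is immediate. Otherwise take the model
with the same fans, gaps and widths. For both flows choose in each
gap a sector of the same small measure, and complete these sectors
to a neighbourhood with one parabolic sector in each fan which is
not thin. Corresponding parabolic sectors have equal measures,
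because the widths are equal.

Parametrize the second coordinate of every sector by the measure.
Corresponding sectors are then matched by any homeomorphism
$(t,h)\mapsto(g_h(t),h)$ with increasing maps $g_h$. We may
prescribe these maps on the horizontal sides and interpolate
linearly. So the homeomorphisms can be chosen to agree on the common
semi-orbits.
\end{proof}

The next lemma is a smoothing result in the spirit of \cite{Gu}. We
need a version that keeps a given transverse structure.

\begin{lemma}\label{smoothing}
Let a transverse atlas be given and, for each $p\in S$, a local
equivalence $\psi_p$ with a model $H_p$, such that the local
determinations of $H_p\circ\psi_p$ are compatible with the atlas.
Then there is a smooth structure on the sphere for which the
$\psi_p$ are charts near the points $p$, and the functions of the
atlas are smooth submersions.
\end{lemma}

\begin{proof}
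The maps $\psi_p$ give such a structure on a neighbourhood of $S$,
and finitely many flow boxes cover the rest of the sphere. So it is
enough to extend a structure from an open set $U$ to $U\cup V$,
where $V$ is an open flow box with continuous coordinates $(t,h)$
and $h$ belongs to the atlas.

On $W=U\cap V$ the orbits are those of a smooth vector field $X$,
with local flow $\phi_s$. Let $\varepsilon(z)$ be the minimum of $1$
and half the distance from $z$ to $V\setminus W$ in the coordinates
$(t,h)$. Using a partition of unity, choose a smooth function
$\delta>0$ on $W$ with $|X\delta|<1$, and so small that
$$
t_1(z)=\frac1{\delta(z)}\int_0^{\delta(z)}t(\phi_s(z))\,ds
$$
is defined and satisfies $|t_1-t|<\varepsilon/2$. Writing
$t^+(z)=t(\phi_{\delta(z)}(z))$, we have $t<t_1<t^+$ and
$$
\delta\,Xt_1=(t^+-t)+(X\delta)(t^+-t_1)>0.
$$
Both $t_1$ and $Xt_1$ are continuous. Mollifying in flow boxes of
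$X$ and gluing, we obtain a smooth function $t_2$ on $W$ with
$|t_2-t|<\varepsilon$ and $Xt_2>0$.

Extend $t_2$ by $t$ on $V\setminus W$. By the choice of
$\varepsilon$, the extension is continuous and strictly increasing
along the orbits of $V$. Hence $(t_2,h)$ is a chart on $V$, and it
is smoothly compatible with the structure of $U$.
\end{proof}

The resulting surface is diffeomorphic to $\Sp$, and we identify it
with $\Sp$. Gluing the differentials of the functions of the atlas
by a partition of unity, we get a \L ojasiewicz form having the
oriented orbits of $\Phi$ and equal to $D\,dH_p$ in each chart
$\psi_p$.

\section{Proof of Theorem~\ref{finite}}

An isolated singular point of an analytic vector field which is not
accumulated by periodic orbits has a finite sectorial decomposition.
An inversion reduces the point $\infty$ to this case. So the
condition is necessary.

For the converse we must know how the models react to perturbations
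which destroy the first integral. The idea of cutting along the
tangencies with small circles goes back to Bendixson.

\begin{lemma}\label{local}
Let $X$ be the vector field of a model from Lemma~\ref{model}. For a
smooth field $X'=X+Y$ near the origin, put
$\eta=\sup r^{-n}(|Y|+|\nabla Y|)$. If $n$ is large and $\eta$ is
small, then:
\begin{itemize}
\item[(i)] There is a bijection $\sigma\mapsto\sigma'$ from the
 branches of $X$ to those of $X'$, preserving cyclic order and
 directions. In particular both fields have the same fans and gaps.
 For each $\sigma$, the branch $\sigma'$ depends continuously on
 $Y$, and equals $\sigma$ when $Y=0$.
\item[(ii)] The transit map of $X'$ through a hyperbolic gap,
 between fixed transversals to its separatrices, is defined on an
 interval whose length is bounded below. In the coordinate $H$, its
 derivative is $1+O(\eta)$.
\end{itemize}
\end{lemma}

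\begin{proof}
All exponents and constants below, except $K$, are independent of
$n$ and $Y$. The set $H_\vartheta=0$ is semialgebraic. Near the
origin it is a finite union of arcs $\vartheta=\vartheta_l(r)$, and
there is at least one, since there are branches of both directions.
On each arc $H_r\neq0$, so $H$ tends to a limit $v_l$ with
$|H-v_l|\geq2r^a$, and $X$ is transversal to the arc.

Put $\tau_l=(\vartheta-\vartheta_l(r))/r^M$ and
$G_l=\{|\tau_l|\leq1\}$. By the \L ojasiewicz inequality, if $M$ is
large, the horns $G_l$ are disjoint, and on $G_l$ we have $H\to v_l$,
$|H-v_l|\geq r^a$ and $|X\tau_l|\geq2$. Outside the horns we have
$|H_\vartheta|\geq r^b$ and $|Xr|\geq2r^b$ for some $b$. For large
$n$ and small $\eta$ it follows that
\begin{equation}\label{monotone}
|X'\tau_l|\geq1\ \text{ in }G_l,\qquad
|X'r|\geq r^b\ \text{ outside the horns}.
\end{equation}

Outside the horns, $(r,H)$ are local coordinates. In them the orbits
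of $X'$ solve
$$
\frac{dH}{dr}=g(r,H):=\frac{YH}{X'r},\qquad
|g|+|g_H|\leq C\eta r^K,
$$
where $K\to\infty$ as $n\to\infty$. Let $\sigma$ be a branch of $X$
on which $H=v$. For $r\leq r_\sigma$, the component of
$\{|H-v|\leq r^{a+1}\}$ containing $\sigma$ misses the horns. By
Picard's method, this component contains exactly one solution
$\sigma'$ defined for $0<r\leq r_\sigma$. It depends continuously on
$Y$. The components of different branches are disjoint near the
origin, so $\sigma\mapsto\sigma'$ is injective and preserves order
and directions.

Fix one branch $\sigma_0$ and let $\Delta$ be the disk
$r\leq r_{\sigma_0}$. An arc of orbit of $X'$ in $\Delta$ cannot
cross $\{\tau_l=0\}$ twice. Otherwise a piece of it and a piece of
$\{\tau_l=0\}$ would form a Jordan curve, necessarily surrounding
the origin, and $\sigma_0'$ could not cross this curve. So the arc
visits the horns a bounded number of times. By \eqref{monotone},
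\begin{equation}\label{integral}
\int r^b\,dt\leq C
\end{equation}
along every such arc. Moreover, every branch of $X'$ is eventually
outside the horns. Along it $H$ has a limit $v$, and
$|H-v|\leq C\eta r^{K+1}\leq r^{a+1}$. Hence it is one of the
branches $\sigma'$. This proves (i).

For (ii), fix an arc of orbit of $X$ crossing the gap between the
two transversals. It persists for $X'$. Together with the
transversals and the separatrices it bounds a region containing no
singular points and no branches, so all orbits entering this region
cross it. The flux of $X'/D$ through the transversals is
$(1+O(\eta))\,dH$. Along an orbit it is multiplied by
$\exp\int D\dive(X'/D)\,dt$. Since $\dive(X/D)=0$, the integrand is
$O(\eta r^b)$ for large $n$, and \eqref{integral} concludes the
proof.
\end{proof}

Assume now that $\Phi$ satisfies (F1) and has finitely many periodic
orbits. Then there are no centers, and all circuits are spiral.

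We define a transverse atlas. Outside $\Gamma$ we take the
primitives of the measure $\mu$ of Lemma~\ref{measure}. Near a
regular point of $\Gamma$ we take a first integral $h$ vanishing on
$\Gamma$. On the side of a circuit it is given by $|h|=1/\log u$. On
a side belonging to no circuit it is a primitive of $\mu$. Adding a
constant to $u$ changes $h$ by a smooth function of $h$ which is
flat at $0$. So we do get an atlas, and those of its functions which
vanish on $\Gamma$ differ from each other by flat terms.

Near each $p\in S$, replace $\mu$ by $|d(1/\log u)|$ in the gaps
belonging to circuits, and apply Lemma~\ref{chart}. Then
Lemma~\ref{smoothing} gives a \L ojasiewicz form $\alpha$ with the
orbits of $\Phi$. We fix an area form equal to $dx\wedge dy$ near
$S$ in the charts $\psi_p$, and an integer $n$ which is larger than
the \L ojasiewicz exponent of $\alpha$ and is valid for
Lemma~\ref{local} at all singular points. We put
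$$
\|\beta\|=\sup d^{-n}(|\beta|+|\nabla\beta|).
$$
If $\|\alpha'-\alpha\|$ is small, then $\alpha'$ is a \L ojasiewicz
form with zero set $S$, and the nodes remain nodes. We say that a
connection \emph{persists} if the continuations of its two extreme
branches lie on one orbit, close to the original one. If all
connections persist, so do the circuits containing singular points.

\medskip\noindent\emph{Claim 1: Fix thin collars for $\alpha$. Let
$\|\alpha'-\alpha\|$ be small enough. Assume that all connections
persist, that $\alpha'$ has no periodic orbit in the collars of the
polycycles, and that it has exactly one between the two circles of
each limit cycle. Then $\alpha'$ is equivalent to $\alpha$.}

The transversal circles remain transversal. Also, let two close
branches of a fan be joined by a transversal arc. For $\alpha'$, the
continuations of these branches and the arc bound a region without
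singular points, and all its branches have the same direction. So
every orbit crossing the arc tends to the singular point within that
fan. We call these regions, the collars, and the disks around the
nodes, \emph{traps}. A semi-orbit of $\alpha$ which is not periodic
and does not end as a separatrix enters the interior of a trap, and
this is an open condition.

We first show that $\alpha'$ has no periodic orbits other than those
in the statement. Otherwise there are forms $\alpha_k\to\alpha$, for
which all connections persist, with periodic orbits $\gamma_k$
meeting no trap. They cannot shrink to a singular point, since they
would cross one of its branches. So they accumulate at a regular
point $z$, which is not on a limit cycle. The orbit of $z$ must then
end as a separatrix.

Passing to a subsequence, the $\gamma_k$ lie on a fixed side of the
continuation of this separatrix. On this side there is a hyperbolic
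gap, for otherwise they would enter a trap. By Lemma~\ref{local}(ii)
they accumulate on the other separatrix of the gap, from the same
side. For the same reason this separatrix is a connection, followed
by a hyperbolic gap on that side. As it persists, the $\gamma_k$
cannot change sides along it. Repeating the argument we arrive at a
circuit whose collar contains the $\gamma_k$, a contradiction.

Next, a separatrix of $\alpha$ which is not a connection ends in the
interior of a trap, and then so does its continuation. The same
holds for both ends of the chosen homoclinic orbits in the elliptic
gaps. Hence $\alpha'$ has the same connections and circuits as
$\alpha$, and the same circles can be used to build $K(\alpha')$.
Taking small disjoint traps for the different edges ending in a fan,
we see that the edges of $K(\alpha')$ are uniformly close to those
of $K(\alpha)$ and have the same cyclic order at each vertex. So the
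graphs are isotopic, and Claim~1 follows from Theorem~\ref{lmf}.

\medskip
The return maps of $\alpha$ differ from the identity by flat terms,
so the hypothesis of Claim~1 on periodic orbits is not robust yet.
To remedy this, consider the graph whose vertices are the circuits
and whose edges are the regular orbits $e\subset\Gamma$. The edge
$e$ joins the circuits on its two sides, and it is a \emph{loose}
edge if there is a circuit on one side only. We look for real
numbers $w_e$ such that
\begin{equation}\label{weights}
W(\Sigma):=\sum_{e\subset\Sigma}w_e\quad
\begin{cases}
<0&\text{if the circuit $\Sigma$ is attracting,}\\
>0&\text{if it is repelling.}
\end{cases}
\end{equation}

The graph is bipartite, since edges join left circuits to right
circuits. Use a spanning tree of a connected component, and solve
the equations starting from its leaves. If the component has a loose
edge, the numbers $W(\Sigma)$ can be prescribed arbitrarily.
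Otherwise the only restriction is that their sum over the left
circuits equals their sum over the right circuits. So
\eqref{weights} can be solved on the component, unless it has no
loose edges and either all its left circuits attract and all its
right circuits repel, or the other way round. In this case we call
the component, and the union $E$ of its circuits,
\emph{exceptional}. We fix weights satisfying \eqref{weights} on all
the other components.

Let $E$ be exceptional. It may be a semistable limit cycle. If $p$
is a singular point of $E$, the absence of loose edges shows, going
around $p$, that all its fans are thin and all its gaps belong to
circuits of the component. Hence $H_p=f_0$ is smooth at $p$, and $E$
is disjoint from the rest of $\Gamma$.

Let $(\chi_j)$ be a partition of unity near $E$, and let $h_j$ be
functions of the atlas vanishing on $E$, with $H_p$ used near each
singular point $p$. Put $F_E=\sum\chi_jh_j$. We may assume that
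$\alpha=\sum\chi_j\,dh_j$ near $E$. Then $\alpha-dF_E$ is flat along
$E$ and vanishes near its singular points. Each component of
$\Sp\setminus E$ is bounded by one circuit, so $F_E$ extends to a
smooth function on $\Sp$ with zero set $E$, equal to $\pm1$ outside
a small neighbourhood of $E$.

\medskip\noindent\emph{Claim 2: If the collars are thin enough,
there are forms $\alpha_\nu$, for small $\nu>0$, with
$\|\alpha_\nu-\alpha\|\to0$ as $\nu\to0$, having the same
connections and limit cycles as $\alpha$, and no periodic orbits in
the collars. Moreover:
\begin{itemize}
\item[(a)] the return map of each non-exceptional circuit has
 derivative different from $1$ at the circuit, and
 $\alpha_\nu=\alpha$ near its singular points;
\item[(b)] near each exceptional set $E$ we have
 $\alpha_\nu=dF_E+F_E^2\beta_E$, where $\beta_E$ is smooth and
 $|\beta_E\wedge dF_E|$ is bounded below by a multiple of a power of
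 $d$.
\end{itemize}}

On each non-exceptional edge $e$ take a small flow box with
coordinates $(t,h)$, in which $\alpha$ is a positive multiple of
$dh$. In it replace $dh$ by
$$
dh-\nu w_eh\,b(t)\chi(h)\,dt,
$$
where $b,\chi$ are bump functions, $\int b=1$, and $\chi=1$ near
$0$. For small $h$, the passage through the box becomes
$h\mapsto e^{\nu w_e}h$. The passage through a gap is the identity
in the coordinate $H_p$, and the changes of coordinates differ from
the identity by flat terms. Hence the return map $R_\nu$ of a
non-exceptional circuit $\Sigma$ is smooth in $(\nu,h)$, and
$$
R_\nu'(0)=e^{\nu W(\Sigma)},\qquad
R_\nu(h)=R_0(h)+\nu h\bigl(W(\Sigma)+O(\nu)+O(h)\bigr).
$$
By \eqref{weights}, the last term has the sign of $R_0(h)-h$. So
$R_\nu$ has no fixed points in an interval $0<|h|\leq h_0$ which is
independent of $\nu$. We take the collar within this range.

Near an exceptional set $E$, the orbits of $\alpha$ drift in the
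same direction (to the left, or to the right) on both sides of $E$.
Add to $\alpha$ the form $\pm\nu\chi_EF_E^2*dF_E$. Here $*$ is the
Hodge operator of a smooth metric, and $\chi_E\geq0$ is smooth,
supported near $E$, positive at the regular points of $E$, and equal
to $r^{2n}$ near its singular points. This turns the vector field
always to the same side, and we choose the sign so that it is the
side of the drift. The return maps then move in the direction in
which they already differ from the identity, so no periodic orbit
appears in the collars. Finally,
$$
\beta_E=F_E^{-2}(\alpha-dF_E)\pm\nu\chi_E*dF_E.
$$
The first term is flat along $E$ and vanishes near its singular
points. This gives (b), on a neighbourhood of $E$ depending on
$\nu$. Claim~2 is proved.

\medskip
We fix the collars, and then fix $\nu$ so small that all forms close
to $\alpha_\nu$ are within the range of Claim~1.

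\medskip\noindent\emph{Claim 3: There are polynomial forms
$\alpha'$, with $\|\alpha'-\alpha_\nu\|$ arbitrarily small, which
satisfy the assumptions of Claim~1.}

Let $F$ be the product of the functions $F_E$, with $F=1$ if there
are no exceptional sets. We may assume that $F=\pm F_E$ near each
$E$. By (b),
$$
\alpha_\nu=a\,dF+F^2\beta,
$$
where $a$ and $\beta$ are smooth, and $a=\pm1$, $\beta=\beta_E$ near
$E$.

For each connection $e$ outside the exceptional sets, take a small
flow box on $e$ which meets no other connection and is away from the
exceptional sets. In it take a bump form
$b(t)\chi(h)\,dt=F^2\beta_e$. Consider the family
$$
a\,dF+F^2\Bigl(\beta+\sum_es_e\beta_e\Bigr),\qquad
|s_e|\leq\varsigma,
$$
with $\varsigma$ small. Let $d_e$ be the signed distance, on a
transversal just after the box, between the continuations of the two
extreme branches of $e$. With the right choice of sign, $d_e$ has
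the sign of $s_e$, whatever the other parameters are.

Replace $a,F,\beta,\beta_e$ by polynomial approximations
$a',F',\beta',\beta_e'$, close in a $C^k$ norm and with the same
$k$-jets at $S$, for a large $k$. By Lemma~\ref{local}(i), the new
functions $d_e$ are continuous in the parameters and close to the
old ones. So they keep their signs on the faces $s_e=\pm\varsigma$.
By the Poincar\'e--Miranda theorem they have a common zero. The
corresponding form
$$
\alpha'=a'\,dF'+F'^2\beta'',\qquad \beta''=\beta'+\sum_es_e\beta_e',
$$
is polynomial, and it is as close to $\alpha_\nu$ as we like. All
connections outside the exceptional sets persist.

The curve $F'=0$ is invariant for $\alpha'$. Away from $S$ it is a
smooth curve close to $F=0$. Near a singular point $p\in E$, the
function $\pm F'$ is $f_0$ plus terms of high order, so the curve
consists of as many arcs as $p$ has branches, and these arcs are the
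branches of $\alpha'$. Hence the connections in $E$ persist too. If
$E$ is a limit cycle, it is continued by an oval of $F'=0$.

It remains to count periodic orbits. Any of them which lies in a
collar goes around it, and so gives a fixed point of the return map.
A non-exceptional limit cycle is hyperbolic for $\alpha_\nu$, so it
has exactly one continuation between its two circles. For a
non-exceptional polycycle, apply Lemma~\ref{local}(ii) near its
singular points, where $\alpha_\nu=\alpha$. It shows that the return
map of $\alpha'$ is $C^1$-close to $R_\nu$, up to the polycycle
itself. Its endpoint is fixed, $R_\nu'(0)\neq1$, and $R_\nu$ has no
other fixed points. So the return map of $\alpha'$ has no other
fixed points either.

Finally, let $E$ be exceptional. By (b), on a neighbourhood $U$ of
$E$ which does not depend on the approximation,
$$
\alpha'\wedge dF'=F'^2\,\beta''\wedge dF'
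$$
vanishes only where $F'=0$. Thus $F'$ is strictly monotone along the
orbits in $U\setminus\{F'=0\}$, and this set contains no periodic
orbit. In each collar of $E$ choose a second circle, transversal to
$\alpha_\nu$, such that the annulus between it and $E$ lies in $U$.
Between the two circles the return map of $\alpha_\nu$ has no fixed
points, and by continuity neither has that of $\alpha'$. This proves
Claim~3.

\medskip
By Claims~1 and 3, $\Phi$ is equivalent to the flow of a polynomial
form, and Theorem~\ref{finite} is proved.

\section{Proof of Theorem~\ref{darboux}}

The implication (iii)$\Rightarrow$(i) is trivial, and
(i)$\Rightarrow$(ii) was explained in the introduction. For
(ii)$\Rightarrow$(iii) we use the following lemma, which preserves
all connections and period annuli at once.

\begin{lemma}\label{moser}
Let $\Omega$ be a polynomial $1$-form on $\R^q$ with
$\Omega\wedge d\Omega=0$. Let $\varphi_0:\Sp\to\R^q$ be a smooth map
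such that $\varphi_0^*\Omega$ is a \L ojasiewicz form. Then there is
a polynomial map $\varphi_1:\Sp\to\R^q$ such that the flows of
$\varphi_0^*\Omega$ and $\varphi_1^*\Omega$ are topologically
equivalent.
\end{lemma}

\begin{proof}
Let $S$ be the zero set of $\varphi_0^*\Omega$, and assume
$|\varphi_0^*\Omega|\geq Cd^k$ with $k$ an integer. Take $\varphi_1$
close to $\varphi_0$ in the $C^{k+2}$ norm, with the same
$(k+2)$-jets at $S$. Put $\varphi_t=(1-t)\varphi_0+t\varphi_1$. The
pull-back of $\Omega$ under $(z,t)\mapsto\varphi_t(z)$ is an
integrable form $\alpha_t+b_t\,dt$ on $\Sp\times[0,1]$, with
$\alpha_t=\varphi_t^*\Omega$. The forms $\alpha_t$ vanish on $S$,
and
$$
|\alpha_t|\geq\tfrac12Cd^k,\qquad b_t=O(d^{k+2}).
$$

Let $\alpha_t^\sharp$ be the vector field dual to $\alpha_t$ for the
round metric. On $\Sp\setminus S$ put
$V_t=-b_t\,\alpha_t^\sharp/|\alpha_t|^2$. This field is smooth and
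$V_t=O(d^2)$. So its flow is defined for $0\leq t\leq1$, and it
extends to homeomorphisms of $\Sp$ fixing $S$. The field
$\partial_t+V_t$ lies in the kernel of $\alpha_t+b_t\,dt$, so its
flow preserves the foliation defined by this form. Hence it pulls
$\alpha_t$ back to a nonvanishing multiple of $\alpha_0$. The factor
is positive by continuity in $t$. The time one map is the required
equivalence.
\end{proof}

Assume that $\Phi$ satisfies (F1) and (F2) and has no limit
polycycles. Then $\Gamma$ is a finite union of limit cycles. The
components of $\Sp\setminus\Gamma$ are invariant, and they are the
vertices of a tree whose edges are the cycles. We can therefore
multiply the measure $\mu$ of Lemma~\ref{measure} by a positive
constant on each component, so that the number $|\kappa|$ is the
same on both sides of every cycle.

Let $L$ be a limit cycle. Put $m=m_L=1$ if it is semistable and
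$m=m_L=2$ otherwise. On a transversal to $L$ define $h=u^{-1/m}$ on
the right and $h=-u^{-1/m}$ on the left. In both cases the return
map is given, on the whole transversal, by
$$
h^{-m}\mapsto h^{-m}+\kappa_L,\qquad\text{that is,}\qquad
h\mapsto h(1+\kappa_Lh^m)^{-1/m},
$$
for some $\kappa_L\neq0$. This is a smooth diffeomorphism near $0$.
So the functions obtained by transporting $h$ along the orbits near
the cycles, together with the primitives of $\mu$, form a transverse
atlas. Lemmas~\ref{chart} and \ref{smoothing} provide a smooth
structure adapted to it.

The differentials of the primitives of $\mu$ define a smooth closed
form without zeros on $\Sp\setminus(S\cup\Gamma)$. Using the tree
again, multiply it by a sign on each component, so that near each
$L$ the resulting form $\omega$ equals $\pm d(h^{-m})$ with the same
sign on both sides. Near each $p\in S$ we have $\omega=\pm dH_p$.

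Let $\theta$ be a smooth angular coordinate near $L$. Choose
$\xi\in\R$ so that $h^{-m}-\xi\theta$ is single-valued. Then
$$
y_L=h(1-\xi\theta h^m)^{-1/m}
$$
is a single-valued smooth function near $L$. It vanishes simply on
$L$, and $y_L^{-m}=h^{-m}-\xi\theta$. Extend it to a smooth function
on $\Sp$ with zero set $L$. For suitable signs,
$$
\omega_1=\omega-\sum_L\pm d(y_L^{-m_L})
$$
extends to a smooth closed form on $\Sp\setminus S$.

List all the terms $\lambda_j\arg c_j$ appearing in the functions
$\pm H_p$, for $p\in S$, and let $p_j$ be the point to which the
$j$-th term belongs. Near each $p\in S$, the form $\omega_1$ is the
sum of the corresponding forms $\lambda_j\,d\arg c_j$ and a smooth
closed form. By Stokes' theorem, $\sum_j\lambda_j=0$. In particular,
the list is empty or has at least two terms.

For $j\geq2$ take a smooth function $C_j:\Sp\to\mathbb{C}$ which
equals $c_j$ near $p_j$ and $\overline{c_1}$ near $p_1$, and has no
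other zeros. If $p_j=p_1$, we ask instead that it equal
$c_j\overline{c_1}$ near this point. Such a function exists because
the indices add up to zero. Since $\lambda_1=-\sum_{j\geq2}\lambda_j$,
the form $\omega_1-\sum_{j\geq2}\lambda_j\,d\arg C_j$ is smooth and
closed on the whole sphere. So it is the differential of a smooth
function $g$, and
\begin{equation}\label{closed}
\omega=d\Bigl(g+\sum_L\pm y_L^{-m_L}
 +\sum_{j\geq2}\lambda_j\arg C_j\Bigr).
\end{equation}

Now regard $g$, the $y_L$, and the real and imaginary parts of the
$C_j$ as the components of a smooth map $\varphi_0:\Sp\to\R^q$. Then
$$
\alpha=\prod_Ly_L^{m_L+1}\prod_{j\geq2}|C_j|^2\;\omega
$$
is the pull-back under $\varphi_0$ of a polynomial form $\Omega$.
This form is integrable, being a multiple of a closed rational form.

The form $\alpha$ has no zeros outside $S\cup\Gamma$. On a cycle $L$
it is a nonzero multiple of $dy_L$. In the chart $\psi_p$ it is the
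product of a nonvanishing smooth function and a polynomial form with
an isolated zero at the origin. Hence $\alpha$ is a \L ojasiewicz
form with the orbits of $\Phi$. Since $\Sp\setminus S$ is connected,
we may assume, after changing the sign of $\Omega$ if necessary,
that the directions agree as well.

By Lemma~\ref{moser}, we can replace $g$, $y_L$ and $C_j$ by
polynomials without changing the topological type. The function in
\eqref{closed}, formed with these polynomials, is a first integral
of the new flow. Project stereographically from the singular point
corresponding to $\infty$. The polynomials become rational functions
whose denominators are powers of $1+x^2+y^2$, and these do not
affect the arguments. This gives (iii) and completes the proof of
Theorem~\ref{darboux}.

\begin{remark}\label{sharp}
Suppose that the orbits of a plane polynomial system are defined by
a closed rational form $\omega$, as happens when there is a Darboux
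first integral. Near a regular point we have $\omega=G(h)\,dh$,
where $h$ is an analytic first integral and $G$ is meromorphic. So a
short half-transversal has infinite $|\omega|$-measure if and only
if its endpoint is a pole. Since this measure is invariant under
return maps, all regular points of spiral circuits are poles. In
particular, all limit cycles are algebraic. Also, if one separatrix
of a hyperbolic gap consists of poles, so does the other.

Consider now a flow as in Theorem~\ref{finite} with a saddle whose
homoclinic loop is a limit polycycle, and such that another
separatrix of this saddle spirals onto a limit cycle. It has a
polynomial representative. It has no Darboux integrable one, because
the spiralling separatrix would lie in an algebraic curve. Thus the
hypothesis on polycycles cannot be dropped from
Theorem~\ref{darboux}, and the case left open in the introduction
cannot be settled with Darboux first integrals alone.
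\end{remark}

\end{document}
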